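\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Magnetic Hardy-Lieb-Thirring inequalities]{An elementary proof of the magnetic Hardy-Lieb-Thirring inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lieb-Thirring inequalities of Frank, Lieb and Seiringer for a fractional power of the magnetic Laplacian minus the critical Hardy weight. We first show that this operator controls every lower power of the magnetic Laplacian, uniformly in the field, and then count eigenvalues with Bessel's inequality. The only facts we quote, apart from basic spectral theory, are the diamagnetic inequality for the ordinary heat semigroup and the formula for the Riesz potential of a power. The proof covers all orders $0<s<d/2$, and so removes the restriction $s\leq 1$ from the magnetic inequality.
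\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

This paper concerns the combination of two classical inequalities on $\R^d$. One is Hardy's inequality, which for $0<s<d/2$ reads
\begin{equation}\label{eq:hardy0}
(-\Delta)^s\geq \mathcal C_{s,d}\,|x|^{-2s},
\qquad
\mathcal C_{s,d}:=2^{2s}\,\frac{\Gamma((d+2s)/4)^2}{\Gamma((d-2s)/4)^2}\,,
\end{equation}
the constant being sharp \cite{He,Ya}. The other is the Lieb-Thirring inequality \cite{LT}, which bounds the $\gamma$-th moment of the negative eigenvalues of $(-\Delta)^s-V$ by a multiple of $\int V_+^{\gamma+d/2s}\,dx$.

For $\gamma>0$ the second inequality survives when the whole right side of \eqref{eq:hardy0} is subtracted from the kinetic energy. Ekholm and Frank \cite{EF} discovered this for $s=1$. Frank, Lieb and Seiringer \cite{FLS1} proved it for $s\leq1$ and with an arbitrary magnetic field, and deduced the stability of relativistic matter in magnetic fields at the critical nuclear charge. Their proof leads from a Sobolev-Hardy inequality and a ground state representation to heat kernel bounds in weighted spaces; see \cite{FLS2} for an abstract version.

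The simplest proof known to us is due to Frank \cite{F1}. It has three parts. The first is the inequality
\begin{equation}\label{eq:sss0}
(-\Delta)^s-\mathcal C_{s,d}|x|^{-2s}+1\geq c\,(-\Delta)^\sigma,
\qquad 0<\sigma<s,
\end{equation}
which Solovej, S\o rensen and Spitzer \cite{SSS} had found for $d=3$, $s=1/2$. The second is an appeal to the Cwikel-Lieb-Rozenblum (CLR) bound for $(-\Delta)^\sigma$. Since \eqref{eq:sss0} is proved in momentum space, these two parts apply only in the absence of a field. The third part is a separate transfer theorem, built on work of Rozenblum \cite{Ro}, which restores the field. It requires a diamagnetic inequality for the semigroup of the critical Hardy operator itself. This is obtained from Bernstein's theorem, Trotter's formula and an approximation argument, and it confines the magnetic result to $s\leq1$.

Our observation is that \eqref{eq:sss0} can be proved directly \emph{with} the field. A Schur test in position space, to which the field does no harm, gives Hardy's inequality with a remainder $|x|^{-2\sigma}$. An application of Schwarz's inequality then converts this remainder into kinetic energy. The third part of Frank's proof is thus no longer needed. Nor is the CLR bound: we have room to spare in the exponent, and a few lines based on Bessel's inequality take its place. We make no attempt to obtain good constants.

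Several ingredients are borrowed. The Schur test has been used for Hardy's inequality since \cite{KPS}, and weights of the form `function divided by its potential' are familiar; see, e.g., \cite{BDK}. Perturbing the critical power in the test by other powers is the idea of \cite{SSS,F1}, and Proposition~\ref{remainder} is a position space variant of their argument. Remainders in Hardy's inequality go back at least to \cite{BV}. Frank, Merz and Siedentop \cite{FMS} also pass through a weighted $L^2$-norm to compare the Hardy operator with $(-\Delta)^s$, using heat kernel bounds and no field. Lemma~\ref{count} is a non-endpoint form of Lieb's bound for Bessel potentials of orthonormal functions \cite{L}. Counting eigenvalues with functions that are orthonormal for the kinetic energy follows Rumin \cite{Ru} and Frank \cite{F2}; see \cite{BRT} for a recent use of this method. The final integration over the energy is that of \cite{LT}. What we believe to be new is the argument of Subsection~\ref{sec:upgrade}, the magnetic form of \eqref{eq:sss0} that it yields, and the magnetic Hardy-Lieb-Thirring inequality for $s>1$.

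\section{Main Results}

\subsection{Hardy-Lieb-Thirring inequalities}

Throughout, $d\geq1$, $0<s<d/2$ and $A\in L^2_{\rm loc}(\R^d,\R^d)$. With $D=-i\nabla$, let $(D-A)^2$ be the self-adjoint operator in $L^2(\R^d)$ given by the form $\|(D-A)u\|^2$, and put
\[
P:=|D-A|=\big((D-A)^2\big)^{1/2},\qquad \Lambda:=(1+P^2)^{1/2}.
\]
On $\dom P^s=\dom\Lambda^s$ we consider the forms
\[
h_{s,A}[u]:=\|P^su\|^2-\mathcal C_{s,d}\big\||x|^{-s}u\big\|^2,
\qquad
q[u]:=h_{s,A}[u]+\|u\|^2 .
\]
The form $h_{s,A}$ is non-negative (see \eqref{eq:hardy}) and closable (see Appendix~\ref{app}). The operator associated with its closure is denoted by $|D-A|^{2s}-\mathcal C_{s,d}|x|^{-2s}$, and potentials are added in the form sense. The letters $c$ and $C$ stand for positive constants that never depend on $A$, on $V$ or on the function being estimated.

\begin{theorem}[{\bf Hardy-Lieb-Thirring inequalities}]\label{main}
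For $\gamma>0$ and $0<s<d/2$ there is a finite $L_{\gamma,d,s}$, depending on these three parameters only, such that
\begin{equation}\label{eq:main}
\tr\big(|D-A|^{2s}-\mathcal C_{s,d}|x|^{-2s}-V\big)_-^\gamma
\leq L_{\gamma,d,s}\int_{\R^d}V_+^{\gamma+d/2s}\,dx
\end{equation}
for every $A\in L^2_{\rm loc}(\R^d,\R^d)$ and every real $V$ with $V_+\in L^{\gamma+d/2s}(\R^d)$.
\end{theorem}

\begin{remark}
The case $s<\min\{1,d/2\}$ is Theorem~2.1 of \cite{FLS1}, where $s=1$, $d\geq3$ is treated as well. For $1<s<d/2$, inequality \eqref{eq:main} was proved in \cite{F1} when $A=0$.
\end{remark}

We shall derive Theorem~\ref{main} from the following extension of \eqref{eq:sss0}.

\begin{theorem}[{\bf Magnetic Solovej-S\o rensen-Spitzer inequality}]\label{sss}
For $0<\sigma<s<d/2$ there is a finite $K=K_{d,s,\sigma}$, independent of $A$, such that
\begin{equation}\label{eq:sss}
\|\Lambda^\sigma u\|^2\leq K\big(h_{s,A}[u]+\|u\|^2\big),
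\qquad u\in\dom P^s .
\end{equation}
\end{theorem}

\subsection{Outline of the paper}

\begin{itemize}
\item Section~\ref{sec:hardy} contains the Schur test, the remainder estimate and the proof of Theorem~\ref{sss}.
\item In Section~\ref{sec:lt} we count eigenvalues and prove Theorem~\ref{main}.
\item Appendix~\ref{app} checks that the operator in \eqref{eq:main} is well defined. The estimates themselves do not rely on it, since they are all made on $\dom P^s$.
\end{itemize}

\section{Magnetic Hardy Inequalities}\label{sec:hardy}

The aim of this section is Theorem~\ref{sss}. We first gain a power of $|x|^{-1}$ in Hardy's inequality and then exchange it for the same power of $\Lambda$.

\subsection{Auxiliary material}

We quote two facts. The first is the diamagnetic inequality \cite{Si}: for $f\in L^2(\R^d)$ and $t>0$,
\begin{equation}\label{eq:dia}
|e^{-tP^2}f|\leq e^{t\Delta}|f|\qquad\text{a.e.}
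\end{equation}
The second concerns the Riesz kernel, that is, the kernel of $(-\Delta)^{-s}$,
\[
I_s(x):=\frac1{\Gamma(s)}\int_0^\infty(4\pi t)^{-d/2}e^{-|x|^2/4t}\,t^{s-1}\,dt
=\text{const}\,|x|^{2s-d}.
\]
For $|\delta|<d/2-s$ one has \cite[Sects.~5.9--5.10]{LL}
\begin{equation}\label{eq:riesz}
I_s*|x|^{\delta-d/2-s}=k(\delta)\,|x|^{\delta-d/2+s},
\qquad
k(\delta):=2^{-2s}\,
\frac{\Gamma(\frac{d-2s}4+\frac\delta2)\,\Gamma(\frac{d-2s}4-\frac\delta2)}
{\Gamma(\frac{d+2s}4+\frac\delta2)\,\Gamma(\frac{d+2s}4-\frac\delta2)}\,.
\end{equation}
The function $k$ is visibly even. It is strictly convex, because $k(\delta)=\int I_s(e-y)|y|^{\delta-d/2-s}\,dy$ for a unit vector $e$. Hence
\begin{equation}\label{eq:k}
k(\delta)>k(0)=\mathcal C_{s,d}^{-1}\qquad\text{for }\delta\neq0 .
\end{equation}

\begin{lemma}[{\bf Schur test}]\label{schur}
Suppose that $g$ and $I_s*g$ are positive and finite a.e., and let $W:=g/(I_s*g)$. Then
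\[
\int_{\R^d}W|u|^2\,dx\leq\|P^su\|^2,\qquad u\in\dom P^s .
\]
\end{lemma}

\begin{proof}
Let $f:=1_{\{W\leq n\}}Wu\in L^2(\R^d)$ and $J:=(f,u)=\int|f|^2W^{-1}\,dx<\infty$. By \eqref{eq:dia} and the inequality $2|f(x)f(y)|\leq|f(x)|^2\frac{g(y)}{g(x)}+|f(y)|^2\frac{g(x)}{g(y)}$,
\[
\frac1{\Gamma(s)}\int_0^\infty(f,e^{-tP^2}f)\,t^{s-1}\,dt
\leq\iint|f(x)|\,I_s(x-y)\,|f(y)|\,dx\,dy\leq J .
\]
By the spectral theorem, this says that $f=P^s\varphi$ with $\|\varphi\|^2\leq J$. Therefore $J=(\varphi,P^su)\leq J^{1/2}\|P^su\|$, that is, $\int_{\{W\leq n\}}W|u|^2\,dx\leq\|P^su\|^2$. Now let $n\to\infty$.
\end{proof}

Taking $g=|x|^{-d/2-s}$ we obtain the magnetic Hardy inequality,
\begin{equation}\label{eq:hardy}
\mathcal C_{s,d}\big\||x|^{-s}u\big\|^2\leq\|P^su\|^2,
\qquad u\in\dom P^s,\quad 0<s<d/2 .
\end{equation}

\subsection{A remainder term}

\begin{proposition}[{\bf Hardy inequality with remainder}]\label{remainder}
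If $0<\eps<\min\{s,(d-2s)/8\}$, then
\begin{equation}\label{eq:remainder}
\big\||x|^{\eps-s}u\big\|^2\leq C\,q[u],\qquad u\in\dom P^s .
\end{equation}
\end{proposition}

\begin{proof}
Write $z=|x|^{2\eps}$ and $k_j=k(2j\eps)$, and apply Lemma~\ref{schur} to the positive function
\[
g=|x|^{-d/2-s}(1-z+z^2).
\]
By \eqref{eq:riesz} its potential, which is necessarily positive, is $|x|^{-d/2+s}(k_0-k_1z+k_2z^2)$. Since $\mathcal C_{s,d}=1/k_0$,
\[
W-\mathcal C_{s,d}|x|^{-2s}
=|x|^{2\eps-2s}\,\frac{(k_1-k_0)-(k_2-k_0)z}{k_0\,(k_0-k_1z+k_2z^2)}\,.
\]
By \eqref{eq:k} the fraction is positive at $z=0$, so it is at least $c$ on some ball around the origin. Outside this ball $|x|^{-2s}$ and $|x|^{2\eps-2s}$ are bounded, and $W>0$. Thus $W-\mathcal C_{s,d}|x|^{-2s}\geq c|x|^{2\eps-2s}-C$ for all $x\neq0$, and Lemma~\ref{schur} gives \eqref{eq:remainder}.
\end{proof}

\subsection{Proof of Theorem \ref{sss}}\label{sec:upgrade}

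Since $\Lambda\geq1$, we may assume that $\sigma=s-\eps$ with $\eps$ as in Proposition~\ref{remainder}. The idea is to pair $u$ with a slightly smoother function, which can bear more than half of the singularity $|x|^{-2s}$. Let
\[
v:=\Lambda^{-2\eps}u,\qquad X:=\|\Lambda^{s-\eps}u\|=\|\Lambda^{s+\eps}v\|<\infty .
\]
From $(1+\lambda^2)^s\leq2^s(1+\lambda^{2s})$ and the spectral theorem we get
\begin{equation}\label{eq:pair}
2^{-s}X^2\leq(v,u)+(P^sv,P^su)
=q[v,u]+\mathcal C_{s,d}\big(|x|^{-s-\eps}v,\,|x|^{\eps-s}u\big),
\end{equation}
where $q[\cdot,\cdot]$ is the sesquilinear form of $q$. Both expressions in $v$ are controlled by $X$. Indeed,
\[
q[v]\leq\|v\|^2+\|P^sv\|^2\leq2X^2,
\qquad
\big\||x|^{-s-\eps}v\big\|^2\leq\mathcal C_{s+\eps,d}^{-1}\,X^2,
\]
the latter by \eqref{eq:hardy} with $s+\eps<d/2$ in place of $s$. As $q$ is non-negative, Schwarz's inequality applies to both terms on the right side of \eqref{eq:pair}, and we find
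\[
X^2\leq C\,X\Big(q[u]^{1/2}+\big\||x|^{\eps-s}u\big\|\Big).
\]
By Proposition~\ref{remainder}, $X\leq C\,q[u]^{1/2}$, which is \eqref{eq:sss}.
\qed

\section{Proof of the Hardy-Lieb-Thirring Inequalities}\label{sec:lt}

Theorem~\ref{sss} has disposed of the Hardy weight. It remains to count eigenvalues for a power of $\Lambda$ and to integrate over the energy.

\subsection{A counting lemma}

\begin{lemma}\label{count}
Let $\sigma>0$, $p>\max\{1,d/2\sigma\}$ and $0\leq U\in L^p(\R^d)$. If $\|\Lambda^\sigma u\|^2\leq\int U|u|^2\,dx$ for all $u$ in an $N$-dimensional subspace of $\dom\Lambda^\sigma$, then
\[
N\leq(8\pi)^{-d/2}\left(\frac{\Gamma(\sigma/2-d/4p)}{\Gamma(\sigma/2)}\right)^{2p}\int_{\R^d}U^p\,dx .
\]
\end{lemma}

\begin{proof}
Choose a basis $u_1,\dots,u_N$ of the subspace for which the functions $f_j:=\Lambda^\sigma u_j$ are orthonormal, and let $\rho_t:=\sum_j|e^{-tP^2}f_j|^2$. Then $\int\rho_t\,dx\leq N$. For a unit vector $a\in\C^N$ the function $\sum_ja_jf_j$ is normalized, so \eqref{eq:dia} and Schwarz's inequality give
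\[
\Big|\sum_ja_j\,e^{-tP^2}f_j\Big|
\leq\big\|(4\pi t)^{-d/2}e^{-|x|^2/4t}\big\|=(8\pi t)^{-d/4}\qquad\text{a.e.}
\]
Taking the supremum over a countable dense set of such $a$ yields $\rho_t\leq(8\pi t)^{-d/2}$ a.e. (This is Bessel's inequality.) By H\"older's inequality,
\[
\int U\rho_t\,dx\leq\|U\|_p\,N^{1-1/p}\,(8\pi t)^{-d/2p}.
\]
Now $u_j=\Gamma(\sigma/2)^{-1}\int_0^\infty e^{-tP^2}f_j\,e^{-t}t^{\sigma/2-1}\,dt$. The hypothesis and Minkowski's inequality in $L^2(U\,dx;\C^N)$ therefore imply
\begin{align*}
N^{1/2}\leq\Big(\sum_j\int U|u_j|^2\,dx\Big)^{1/2}
&\leq\frac1{\Gamma(\sigma/2)}\int_0^\infty\Big(\int U\rho_t\,dx\Big)^{1/2}e^{-t}t^{\sigma/2-1}\,dt\\
&\leq(8\pi)^{-d/4p}\,\frac{\Gamma(\sigma/2-d/4p)}{\Gamma(\sigma/2)}\,\|U\|_p^{1/2}\,N^{1/2-1/2p}.
\end{align*}
Solving for $N$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By the variational principle it suffices to consider $V\geq0$. For $\tau>0$ let $n(\tau)$ be the supremum of the dimensions of the subspaces of $\dom P^s$ on which
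\begin{equation}\label{eq:sub}
h_{s,A}[u]+2\tau\|u\|^2<\int V|u|^2\,dx\qquad\text{for }u\neq0 .
\end{equation}
Fix $p$ with $d/2s<p<\gamma+d/2s$, and then $\sigma$ with $d/2p<\sigma<s$. Note that $p>1$.

\emph{Step 1.} If $\tau=1$, then \eqref{eq:sub} and Theorem~\ref{sss} imply
\[
\|\Lambda^\sigma u\|^2\leq K\,q[u]\leq K\int(V-1)_+|u|^2\,dx .
\]
Hence $n(1)\leq C\int_{\{V>1\}}V^p\,dx$ by Lemma~\ref{count}. The dilation by $\ell=\tau^{-1/2s}$ turns \eqref{eq:sub} into the same condition with $1$, $\ell A(\ell x)$ and $\tau^{-1}V(\ell x)$ in place of $\tau$, $A$ and $V$. Since $C$ does not depend on the vector potential,
\begin{equation}\label{eq:number}
n(\tau)\leq C\,\tau^{d/2s-p}\int_{\{V>\tau\}}V^p\,dx,\qquad\tau>0 .
\end{equation}

\emph{Step 2.} The space $\dom P^s$ is a form core for the operator in \eqref{eq:main} (see Appendix~\ref{app}). By the variational principle, $n(\tau)$ is thus the dimension of its spectral subspace for $(-\infty,-2\tau)$. Consequently the left side of \eqref{eq:main} equals
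\begin{align*}
2^\gamma\gamma\int_0^\infty n(\tau)\,\tau^{\gamma-1}\,d\tau
&\leq2^\gamma\gamma\,C\int_{\R^d}V(x)^p\int_0^{V(x)}\tau^{\gamma+d/2s-p-1}\,d\tau\,dx\\
&=\frac{2^\gamma\gamma\,C}{\gamma+d/2s-p}\int_{\R^d}V^{\gamma+d/2s}\,dx .
\end{align*}
This proves Theorem~\ref{main}.
\qed

\appendix

\section{Definition of the Operator}\label{app}

We first verify that $q$, and with it $h_{s,A}$, is closable. Let $\eps$ be as in Proposition~\ref{remainder}, and suppose that $u_n\in\dom P^s$ is a Cauchy sequence for the norm $q^{1/2}$ with $\|u_n\|\to0$. By Theorem~\ref{sss} and the closedness of $\Lambda^{s-\eps}$ we have $\|\Lambda^{s-\eps}u_n\|\to0$. For $v\in\dom\Lambda^{s+\eps}$, the spectral theorem and \eqref{eq:hardy} with the exponents $s\pm\eps$ give
\[
|q[v,u_n]|\leq C\,\|\Lambda^{s+\eps}v\|\,\|\Lambda^{s-\eps}u_n\|\to0 .
\]
These $v$ are dense in $\dom P^s$ for the norm $\|\Lambda^s\cdot\|$, hence also for $q^{1/2}$. The limit of $u_n$ in the $q$-completion is therefore orthogonal to a dense set, and so $q[u_n]\to0$, as required.

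Next, let $0\leq V\in L^{\gamma+d/2s}(\R^d)$. The right side of \eqref{eq:number} is at most $C\tau^{-\gamma}\int V^{\gamma+d/2s}\,dx$, so $n(\tau)=0$ for large $\tau$. Applied to $2V$, this says that
\[
\int V|u|^2\,dx\leq\tfrac12\,h_{s,A}[u]+\tau\|u\|^2,\qquad u\in\dom P^s,
\]
for some $\tau$. Thus $V$ is form bounded relative to the closure of $h_{s,A}$, with bound less than one. The form sum then defines a self-adjoint operator that is bounded below and has $\dom P^s$ as a form core. For a potential of variable sign, adding $V_-$ only increases the form and restricts its domain.

\end{document}
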